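\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\DSMCYC}[1]{#1\textsc{-dsm-}\allowbreak\textsc{cyc}}

\title{On the Existence of Stable Matchings \\
with Random Cyclic Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $k$-dimensional stable matching problem with cyclic preferences, there
are $n$~agents of each of $k$~types, and every agent ranks the agents of the
following type. Lam and Plaxton showed that for $k \geq 3$ a~weakly stable
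matching may fail to exist, and that deciding existence is NP-complete. We prove
that the existence theorem of Gale and Shapley nevertheless extends to almost
all instances in every dimension. With probability tending to one as
$n \to \infty$, uniformly in $k \geq 3$, an instance with independent uniformly
random preferences has at least $(\lfloor n/7 \rfloor!)^{k-2}$ weakly stable
matchings, and a~randomized polynomial-time algorithm finds one of them. This
settles a~conjecture of Pittel, who predicted at least polynomially many. The
algorithm combines a~minimum-cost assignment with a~new proposal process, and
its analysis rests on determining the limiting distribution of envy in the
random assignment problem.
\end{abstract}

\section{Introduction}

Gale and Shapley~\cite{GS62} proved that every market of $n$~men and $n$~women
has a~stable matching, and they gave an efficient algorithm for finding one.
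Knuth~\cite{Knu97} asked whether this theory extends to three types of agents,
which he called men, women, and dogs. The best known form of the question, which
Ng and Hirschberg~\cite{NH91} attribute to Knuth, has cyclic preferences: men
rank women, women rank dogs, and dogs rank men. The agents are to be divided
into families of three. The division is weakly stable if no man, woman, and dog
would all be strictly better off by forming a~new family. This problem is known
as $\DSMCYC{3}$, and its analogue with $k$~types is known as $\DSMCYC{k}$.

Existence has been established for very small markets. When $k = 3$, a~weakly
stable matching always exists if the number~$n$ of agents per type is at
most~$5$~\cite{BGJK04,ESS06,PP18}. For general~$k$, the same holds if
$n \leq k + 1$~\cite{Hof16}. Eriksson et al.~\cite{ESS06} conjectured that all
$\DSMCYC{3}$ instances are solvable, and Escamocher and O'Sullivan~\cite{EO18}
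conjectured that they all have exponentially many solutions. Lam and
Plaxton~\cite{LP19} refuted both conjectures. For every $k \geq 3$, they
constructed an unsolvable instance and proved that solvability is NP-complete.
For $k = 3$, the size of the smallest known unsolvable instance has since been
reduced to $n = 20$ by Lerner~\cite{Ler21}, and to $n = 7$ in a~recent
computer-assisted preprint of Atashbar~\cite{Ata26}.

These constructions leave open whether instability is the rule or the exception.
The question is not settled by analogy with other matching problems. In the
stable roommates problem, which also has small unsolvable instances, Chin and
Michelen~\cite{CM26} showed that almost all large instances are unsolvable. For
cyclic preferences, the question was taken up by Pittel~\cite{Pit20}, whose work
is the closest to ours. He proved that for fixed $k \geq 3$, the expected number
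of weakly stable matchings of a~uniformly random $\DSMCYC{k}$ instance is
$\Omega((n \log n)^{k-1})$. He then conjectured that with high probability there
are at least~$n^{\gamma_k}$ such matchings, where $\gamma_k \to \infty$ as
$k$~grows. A~lower bound on the expectation does not imply that a~typical
instance is solvable. To our knowledge, it was not even known whether the
probability of solvability stays bounded away from zero.

\subsubsection*{Our Techniques and Contributions}

We prove Pittel's conjecture in a~strong form. With high probability, a~random
$\DSMCYC{k}$ instance has at least $(\lfloor n/7 \rfloor!)^{k-2}$ weakly stable
matchings (Theorem~\ref{thm:existence}), and one of them can be found in
polynomial time (Theorem~\ref{thm:algorithm}). Both results hold for all
$k \geq 3$, even if $k$~grows with~$n$. Thus the two conjectures refuted by Lam
and Plaxton are true for almost all instances. Since there are only $(n!)^{k-1}$
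ways to divide the agents into families, the typical number of solutions
is~$n^{\Theta(kn)}$. By comparison, a~two-sided market has about
$e^{-1} n \ln n$ stable matchings on average~\cite{Pit89}, and never has more
than~$2^{O(n)}$~\cite{KOW18}.

We outline the argument for $k = 3$, which is the hardest case. A~woman whom no
man prefers to his own partner cannot belong to a~blocking family. She can
therefore be given any dog, and her partner can be used to satisfy a~dog that
ranks him highly. So we first match the men to the women in a~way that leaves
many women unenvied. Greedy choice and deferred acceptance are unsuitable, since
they leave only about $\ln n$ women unenvied~\cite{OZAZ26}. Instead, we attach
random costs to the men's lists and compute a~minimum-cost assignment. Building
on Aldous's analysis of the random assignment problem~\cite{Ald01}, we determine
the limiting distribution of the number of men who envy a~given woman. About two
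fifths of the women turn out to be unenvied.

It remains to add the dogs, a~task that is NP-complete in the worst
case~\cite{FGK16}. We let the envied women propose to the dogs. A~dog may hold
a~proposal only if it favors the proposer's partner over all admirers of its
other proposers. A~dog may thus end up rejecting everyone, in which case it is
later compensated with a~highly ranked man whose partner is unenvied. The main
difficulty is to show that the rejections do not cascade through the whole
market. We reduce this to an inequality for the distribution of envy. Its proof
is analytic apart from the evaluation of two elementary functions at three
points.

\subsubsection*{Organization of This Paper}

Section~\ref{sec:preliminaries} defines the model and states the results on
random assignment that we use. Section~\ref{sec:envy} determines the
distribution of envy in a~minimum-cost assignment. Section~\ref{sec:existence}
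presents the algorithm and proves the main theorems.
Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}
\label{sec:preliminaries}

An event holds \emph{with high probability} if its probability is at least
$1 - \varepsilon(n)$, where $\varepsilon(n) \to 0$ and $\varepsilon$ does not
depend on~$k$. We assume throughout that $n$~is sufficiently large, and we write
$u^+ = \max(u, 0)$. We use Chernoff bounds without comment. We also use the
bounded differences inequality~\cite{McD89}: if a~function of $N$~independent
variables changes by at most~$b$ when one variable is changed, then it deviates
from its mean by more than~$u$ with probability at most $2\exp(-2u^2/(Nb^2))$.

\subsection{The Model}

Let $k \geq 3$. For $0 \leq t \leq k-1$, let
$A_t = \{0, \dots, n-1\} \times \{t\}$ be the set of agents of type~$t$. The
first coordinate of an agent is its \emph{identifier}. For every~$k$, we call the
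agents in $A_0$, $A_1$, and~$A_{k-1}$ \emph{men}, \emph{women}, and \emph{dogs},
respectively. Types are added modulo~$k$. A~$\DSMCYC{k}$ instance gives each
agent in~$A_t$ a~preference list, which is a~strict ordering of~$A_{t+1}$. In
a~\emph{random instance}, the $kn$~lists are independent and uniformly
distributed.

A~\emph{family} is an element of $A_0 \times \dots \times A_{k-1}$, and
a~\emph{matching}~$\mu$ is a~partition of the agents into $n$~families. If
$(\alpha_0, \dots, \alpha_{k-1}) \in \mu$, then
$\mu(\alpha_t) = \alpha_{t+1}$ is the \emph{partner} of~$\alpha_t$. To avoid
confusion with her own partner, we call the man whose partner is a~woman~$w$ the
\emph{husband} of~$w$.

If $\alpha$ prefers~$\alpha'$ to~$\mu(\alpha)$, we say that $\alpha$
\emph{envies}~$\alpha'$ and that $\alpha$ is an \emph{admirer} of~$\alpha'$. We
use these terms as soon as $\alpha$ has been given a~partner, even if the rest of
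the matching has not been constructed. An \emph{envy path} is a~family
$(\alpha_0, \dots, \alpha_{k-1})$ in which $\alpha_t$ envies~$\alpha_{t+1}$ for
$0 \leq t \leq k-2$. It is \emph{strongly blocking} if in addition $\alpha_{k-1}$
envies~$\alpha_0$. A~matching with no strongly blocking family is \emph{weakly
stable}.

\subsection{The Random Assignment Problem}

Let $K_n$ be the complete bipartite graph on $n$~men and $n$~women, with
independent edge costs $c(m, w)$ that are exponentially distributed with
mean~$n$. Let $\pi_n$ be its minimum-cost perfect matching, which is almost
surely unique.

The \emph{Poisson weighted infinite tree}~$T$ is the rooted tree in which the
costs $c(v, u)$ of the edges from a~vertex~$v$ to its children~$u$ form a~Poisson
process of rate one on $(0, \infty)$, independently for each~$v$. In a~rooted
graph with costs, the \emph{ball} of radius~$R$ is the subgraph induced by the
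vertices joined to the root by a~path of total cost at most~$R$. \emph{Local
convergence} means convergence in distribution of the ball of each fixed radius,
together with its costs and any labels on its edges. We write
$\tau(s) = 1/(1 + e^s)$.

The following statement is due to Aldous~\cite{Ald01}, except that the
measurability in part~(i) is due to Bandyopadhyay~\cite{Ban11}. See Salez and
Shah~\cite{SS09} for a~treatment in the language used here.

\begin{fact} \label{fact:aldous}
There are random variables~$X_v$, indexed by the vertices of~$T$, with the
following properties.
\begin{itemize}
\item[(i)]
Each~$X_v$ is the same measurable function of the subtree rooted at~$v$. We have
$\Pr(X_v > s) = \tau(s)$ and $X_v = \min_u (c(v, u) - X_u)$, where $u$~ranges
over the children of~$v$. The minimum is almost surely attained by a~unique
child.
\item[(ii)]
Let $\pi$ be the perfect matching of~$T$, defined from the root downward, in
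which every vertex that is not matched to its parent is matched to its
minimizing child. Then $(K_n, \pi_n)$, rooted at a~fixed vertex, converges
locally to $(T, \pi)$.
\item[(iii)]
The expected cost of the edge of~$\pi_n$ at a~fixed vertex converges
to~$\zeta(2)$, which is the expected cost of the edge of~$\pi$ at the root.
\end{itemize}
\end{fact}

\section{Envy in the Minimum-Cost Assignment}
\label{sec:envy}

In this section, men prefer cheaper edges. Thus a~man~$m$ is an admirer of
a~woman~$w$ in~$\pi_n$ if $c(m, w) < c(m, \pi_n(m))$. Aldous~\cite{Ald01}
determined how many women a~typical man envies. We need the distribution seen
from the other side, namely the number of admirers of a~typical woman.

\subsection{The Limiting Distribution}

For $p \in [0, 1]$ and integers $j \geq 0$, let
\begin{equation*}
a(p) = \int_0^p \frac{-\ln u}{1 - u} \, du
\qquad \text{and} \qquad
q_j = \int_0^1 e^{-a(p)} \frac{a(p)^j}{j!} \, dp.
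\end{equation*}
The numbers~$q_j$ are positive and sum to one.

\begin{lemma} \label{lem:envy}
For every fixed $j \geq 0$, the fraction of women who have exactly $j$~admirers
in~$\pi_n$ converges in probability to~$q_j$.
\end{lemma}

\begin{proof}
We first compute the distribution of the number of admirers of the root~$o$ in
$(T, \pi)$. Let $f = -\tau'$. For a~vertex~$v$, the points
$(c(v, u) - X_u, X_u)$, where $u$ is a~child of~$v$, form a~Poisson process with
intensity $f(s') \, ds \, ds'$ on $\{(s, s') \mid s + s' > 0\}$. Let
$(X_v, X'_v)$ be the point with the least first coordinate. The probability that
no point has first coordinate below~$s$ is~$\tau(s)$. So $(X_v, X'_v)$ has
density $\tau(s) f(s')$ on the same region. The edge from~$v$ to its minimizing
child has cost $X_v + X'_v$.

The triples $(c(o, v), X_v, X'_v)$, where $v$ is a~child of~$o$, form a~marked
Poisson process. Given $X_o = s$, the triples of the children other than~$\pi(o)$
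form the restriction of this process to $c(o, v) - X_v > s$. Each such child~$v$
is matched to its own minimizing child, and hence envies~$o$ exactly when
$c(o, v) < X_v + X'_v$. Let $(X, X')$ have the distribution of $(X_v, X'_v)$.
Substituting $\xi = c(o, v) - X_v$, we find that the number of admirers of~$o$ is
conditionally Poisson with mean
\begin{equation*}
\int_s^\infty \Pr(-X < \xi < X') \, d\xi
= \int_s^\infty \tau(\xi) \int_{-\xi}^\infty \tau(u) \, du \, d\xi
= \int_s^\infty - \tau(\xi) \ln \tau(\xi) \, d\xi
= a(\tau(s)),
\end{equation*}
where the last step uses $\tau' = -\tau(1 - \tau)$. Since $\tau(X_o)$ is uniform
on $[0, 1]$, the root has exactly $j$~admirers with probability~$q_j$.

Next, we show that distant admirers are negligible. Call an admirer
\emph{$R$-short} if his matching edge has cost at most~$R$. Fix a~man in~$K_n$.
Let $Z$ be the cost of his matching edge, and let $B(i)$ be the number of his
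edges of cost at most~$i$. By symmetry, the expected number of admirers of
a~fixed woman that are not $R$-short is at most
\begin{equation*}
\E[B(\lceil Z \rceil) \mathbf{1}_{Z > R}]
\leq \E[2 \lceil Z \rceil \mathbf{1}_{Z > R}]
  + \sum_{i > R} \E (B(i) - 2i)^+ .
\end{equation*}
Both terms tend to zero as $R \to \infty$, uniformly in~$n$. For the first term,
parts (ii) and~(iii) of Fact~\ref{fact:aldous} imply that $Z$ is uniformly
integrable. For the second, $B(i)$ is binomial with mean at most~$i$.

Finally, fix~$R$, and let $\chi(w)$ indicate that $w$~has exactly $j$~admirers
that are $R$-short. By the preceding two paragraphs, it suffices to show that the
average of~$\chi(w)$ over the women converges in probability to~$\E\chi(o)$. The
value~$\chi(w)$ is determined by the ball of radius~$2R$ around~$w$ and the
matching edges in it, and this dependence is almost surely continuous at
$(T, \pi)$. Let $\varepsilon > 0$. By Fact~\ref{fact:aldous}(i), $\chi(o)$ is
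a~measurable function of the costs alone. So there is a~continuous
$[0, 1]$-valued function~$\varphi$ of a~ball of fixed radius, not depending on
the matching, such that $\E\abs{\chi(o) - \varphi(o)} < \varepsilon$. By
Fact~\ref{fact:aldous}(ii), we have $\E\abs{\chi(w) - \varphi(w)} < \varepsilon$
for large~$n$. The balls of fixed radius around two distinct women converge
jointly to independent balls of~$T$. Hence the average of~$\varphi(w)$ has
vanishing variance and converges in probability to~$\E\varphi(o)$. Letting
$\varepsilon \to 0$ completes the proof.
\end{proof}

\subsection{Properties of the Assignment}

Lemma~\ref{lem:generating} bounds the generating function
$\Phi(x) = \sum_{j \geq 0} q_j x^j$ by the elementary function
\begin{equation*}
\Psi(x) = \tfrac{7}{10} \, e^{-5(1-x)/7} + \tfrac{3}{10} \, e^{-5(1-x)/3}.
\end{equation*}

\begin{lemma} \label{lem:generating}
For every $x \in [0, 1]$, we have $\Phi(x) \geq \Psi(x)$. In particular,
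$q_0 \geq \Psi(0) > 0.399$.
\end{lemma}

\begin{proof}
Let $U = a(p)$, where $p$ is uniform on $[0, 1]$. Then
$\Phi(x) = \E e^{-(1-x)U}$ and $0 \leq U \leq \zeta(2) < 5/3$. Since
$(1 - p) a'(p) = -\ln p$, integration by parts gives
$\E U = \int_0^1 -\ln p \, dp = 1$ and
\begin{align*}
\E U^2 &= 2 \int_0^1 - a(p) \ln p \, dp
= 2 \int_0^1 a'(p) (1 - p + p \ln p) \, dp \\
&= 2 - 2 \int_0^1 \frac{p \ln^2 p}{1 - p} \, dp
= 6 - 4\zeta(3) > 1.191.
\end{align*}
Let $V$ equal $5/7$ with probability $7/10$, and $5/3$ otherwise. Then
$\E V = 1$ and $\E V^2 = 25/21 < 1.191$.

Let $g(u) = e^{-(1-x)u}$. Let $Q$ be the polynomial of degree at most two that
agrees with~$g$ at $5/7$ and~$5/3$ and satisfies $Q'(5/7) = g'(5/7)$. By the
error formula for Hermite interpolation, for each~$u$ there is a~$\xi$ such that
\begin{equation*}
g(u) - Q(u) = \tfrac{1}{6} \, g'''(\xi) \, (u - 5/7)^2 (u - 5/3).
\end{equation*}
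Since $g''' \leq 0$, we have $g(u) \geq Q(u)$ for $u \leq 5/3$. Since $g$ is
convex, the coefficient of~$u^2$ in~$Q$ is nonnegative. Hence
$\Phi(x) = \E g(U) \geq \E Q(U) \geq \E Q(V) = \E g(V) = \Psi(x)$.
\end{proof}

We also need to know that no edge of~$\pi_n$ is expensive. Sharper bounds of this
kind, proved by the same alternating-cycle method, are due to
Talagrand~\cite{Tal95} and to Frieze and Sorkin~\cite{FS07}. We include a~short
proof of a~bound that is sufficient here.

\begin{lemma} \label{lem:longest}
With high probability, every edge of~$\pi_n$ has cost at most $60 \ln^2 n$.
\end{lemma}

\begin{proof}
Call an edge cheap if its cost is at most $20 \ln n$. For
$1 \leq j \leq n/2$, the probability that some $j$~vertices on one side have at
most $\min(2j, \lfloor n/2 \rfloor)$ neighbors along cheap edges is at most
$2 n^{3j} e^{-10 j \ln n}$. So with high probability there is no such set for
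any~$j$. Assume that this is the case.

Consider the directed graph whose vertices are the edges of~$\pi_n$, with an arc
from $(m, w)$ to $(m', w')$ whenever $(m, w')$ is cheap. Loops are allowed. Let
$\ell = \lceil \log_2 n \rceil$. From any vertex, walks of length~$\ell$ reach
more than $n/2$ vertices, and the same holds with the arcs reversed. So every
vertex lies on a~directed cycle of length at most~$2\ell$. Replacing the matching
edges on this cycle by the cheap edges gives a~perfect matching. By optimality,
the replaced edges have total cost at most
$2\ell \cdot 20 \ln n \leq 60 \ln^2 n$.
\end{proof}

\section{Existence of Weakly Stable Matchings}
\label{sec:existence}

In this section, we construct weakly stable matchings in a~random instance. We
use the parameters
\begin{equation*}
L = \lceil \ln^3 n \rceil, \qquad
\delta = n^{-3/4}, \qquad
r = \lfloor n/7 \rfloor, \qquad
\rho = \lceil \sqrt{\ln n} \rceil.
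\end{equation*}
We call~$k$ \emph{small} if $k \leq 3\rho + 3$, and \emph{large} otherwise. Every
fixed~$k$ is eventually small. For small~$k$, we have $(2L)^k = n^{o(1)}$.

\subsection{The Algorithm}
\label{sec:algorithm}

We generate the lists of the men and the dogs from independent auxiliary
variables.
\begin{itemize}
\item
Each man~$m$ and woman~$w$ have a~\emph{cost} $c(m, w)$, which is exponential
with mean~$n$. Each man ranks the women by increasing cost.
\item
Each dog~$d$ gives each man~$m$ a~\emph{score} $\sigma(d, m)$, which is uniform
on $[0, 1]$. In addition, $d$~\emph{marks}~$m$ with probability~$\delta$. Each dog
ranks its marked men ahead of its unmarked men, and orders each of the two groups
by decreasing score.
\end{itemize}
By symmetry, the resulting lists are independent and uniform. Conversely, given
only the lists, we can sample the auxiliary variables from their conditional
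distribution. For each man we draw $n$~costs, and for each dog we draw $n$~pairs
consisting of a~mark indicator and a~score. We then sort these and assign them in
list order.

For each man~$m$, we define a~set $\Pi(m)$ of dogs. If $k$ is large, then
$\Pi(m) = \emptyset$. If $k$ is small, we first put into~$\Pi(m)$ every dog that
can be reached from~$m$ in $k - 1$ steps, where each step moves from an agent to
one of the first $L$~entries of its list. We then pad~$\Pi(m)$ to size
exactly~$L^{k-1}$ by scanning the dogs with identifiers $i, i+1, \dots$
modulo~$n$, where $i$ is the identifier of~$m$. The scan examines at most
$L^{k-1}$ dogs, so each dog serves as padding for at most $L^{k-1}$ men.

The algorithm has six steps. In Steps 1--5, every unspecified choice is made in
order of identifiers.

\begin{enumerate}
\item
Let $S$ be the set of men~$m$ who are marked by some dog in~$\Pi(m)$. Give each
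man in~$S$ his first choice as his partner. Abort if two of these choices
coincide.

\item
Match the remaining men to the remaining women by a~minimum-cost perfect
matching. Let $C_1$ be the set of all women who have an admirer.

\item
For $t = 1, \dots, k-3$, do the following. The agents in~$C_t$, one at a~time,
take their favorite available agents in~$A_{t+1}$ as partners. The other agents
in~$A_t$ are then matched to the rest of~$A_{t+1}$. Let $C_{t+1}$ be the set of
agents who have an admirer in~$C_t$.

At this point the agents other than the dogs form $n$~\emph{partial families}
$(\alpha_0, \dots, \alpha_{k-2})$.

\item
The agents in~$C_{k-2}$ make proposals to dogs. A~proposal is \emph{live} as long
as no other proposal that has been made to the same dog, whether live or not,
\emph{defeats} it according to the rule given below. While some agent
in~$C_{k-2}$ has no live proposal, this agent proposes to the first dog on its
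list to which it has not yet proposed; if the agent has already made
$L$~proposals, abort instead. When every agent in~$C_{k-2}$ has a~live proposal,
the dog that received it becomes the partner of the agent, and their family is
complete.

\item
Abort if there is an envy path from a~man~$m$ to a~dog outside~$\Pi(m)$. Then
\emph{reserve} $r$~partial families whose women are not in~$C_1$, and $r$~dogs
that received no proposal. Abort if this is impossible.

\item
Find a~perfect matching between the remaining unreserved partial families and the
remaining unreserved dogs such that each dog marks the man in its family. Abort
if there is none. Finally, assign the reserved dogs to the reserved partial
families arbitrarily.
\end{enumerate}

It remains to give the rule used in Step~4. If $k \geq 4$, then any two proposals
to the same dog defeat each other. If $k = 3$, then a~proposal by a~woman~$w$ to
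a~dog~$d$ has the \emph{value} $(x, y)$, where $x$ is the score that $d$~gives to
the husband of~$w$, and $y$ is the highest score that $d$~gives to an admirer
of~$w$. A~proposal with value $(x, y)$ is defeated by another proposal to the
same dog with value $(x', y')$ unless
\begin{equation} \label{eq:rule}
y' < x \qquad \text{and} \qquad x' < \max(x, y).
\end{equation}
Of any two proposals to the same dog, at least one defeats the other. Indeed, if
neither does, then $y' < x$ and $y < x'$. The inequality $x' < \max(x, y)$ then
forces $x' < x$, and symmetrically $x < x'$, a~contradiction. Hence each dog has
at most one live proposal. A~defeated proposal stays defeated, so only the latest
proposal of an agent can be live.

In Step~3, an agent in~$C_t$ envies only agents taken by earlier members
of~$C_t$. Therefore
\begin{equation} \label{eq:nested}
C_{t+1} \subseteq \mu(C_t) \qquad \text{for } 1 \leq t \leq k-3.
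\end{equation}
It follows that a~partial family whose woman is not in~$C_1$ contains no member
of any~$C_t$. In particular, the reserved partial families have not received dogs
in Step~4, and the algorithm is well defined.

\begin{remark}
For $k \geq 4$, Step~4 is the envy-free house allocation procedure of Gan et
al.~\cite{GSV19}, specialized to strict preferences. Manurangsi and
Suksompong~\cite{MS21} showed that under random preferences, $n$~houses can
accommodate about $n/e$ agents without envy, and no more. This is enough for
$k \geq 4$, because Step~3 reduces the number of proposers to at most~$n/3$. For
$k = 3$ there are about $0.6n$ proposers, which is why we need
rule~\eqref{eq:rule}.
\end{remark}

\subsection{Correctness of the Algorithm}

The main theorems follow from the next two lemmas, which we prove in
Sections~\ref{sec:stability} and~\ref{sec:success}.

\begin{lemma} \label{lem:stability}
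Let $k \geq 3$. If the algorithm does not abort, then its output is weakly
stable, and the instance has at least $(r!)^{k-2}$ weakly stable matchings.
\end{lemma}

\begin{lemma} \label{lem:success}
Let $k \geq 3$. On a~random $\DSMCYC{k}$ instance, with high probability the
algorithm does not abort.
\end{lemma}

\begin{theorem} \label{thm:existence}
There is a~function $\varepsilon(n) \to 0$ such that for every $k \geq 3$,
a~random $\DSMCYC{k}$ instance with $n$~agents per type has at least
$(\lfloor n/7 \rfloor!)^{k-2}$ weakly stable matchings with probability at least
$1 - \varepsilon(n)$.
\end{theorem}

\begin{proof}
This is immediate from Lemmas~\ref{lem:stability} and~\ref{lem:success}.
\end{proof}

\begin{theorem} \label{thm:algorithm}
There is a~randomized $\poly(n, k)$-time algorithm that, given a~random
$\DSMCYC{k}$ instance with $k \geq 3$, returns a~weakly stable matching with high
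probability.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:stability} and~\ref{lem:success}, only the running time needs
to be checked. The sets~$\Pi(m)$ and the test in Step~5 are computed by graph
search, Steps 2 and~6 are bipartite matching problems, Step~3 is greedy, and
Step~4 makes at most $nL$~proposals. With high probability, the auxiliary
variables can be truncated to $n^2$~binary places without changing the outcome.
This is because the outcome depends only on the signs of $2^{O(n \log n)}$
differences between scores or between sums of costs, each of which has bounded
density.
\end{proof}

\subsection{Properties of the Proposal Process}
\label{sec:proposals}

To analyze Step~4 for $k = 3$, we give the women with $j$~admirers a~joint budget
of about $\lambda_j n$ proposals, where
\begin{equation*}
\lambda_1 = 3 q_1 + 0.03
\qquad \text{and} \qquad
\lambda_j = 3 q_j \quad \text{for } j \geq 2.
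\end{equation*}
Lemma~\ref{lem:budget} says, in effect, that if all of these proposals were made,
then each group of women would have more live proposals than members.
Lemma~\ref{lem:proposals} deduces that no group can exhaust its budget.

For $j \geq 1$, let $x, y_1, \dots, y_j$ be independent and uniform on $[0, 1]$,
let $z = \max(x, y_1, \dots, y_j)$, and define
\begin{equation*}
h_j = \E \exp\Bigl( - \sum_{\ell \geq 1} \lambda_\ell (1 - z x^\ell) \Bigr).
\end{equation*}

\begin{lemma} \label{lem:budget}
We have $\sum_{j \geq 1} \lambda_j < 1.832$, and $\lambda_j h_j > 1.01 \, q_j$
for every $j \geq 1$.
\end{lemma}

\begin{proof}
Let $G(x) = 3(\Psi(x) - \Psi(0)) + 0.03x$ and $\Lambda = G(1) = 1.83197\ldots$.
Then $e^{-\Lambda} > 0.16$. Lemma~\ref{lem:generating} gives
$\sum_j \lambda_j = 3(1 - q_0) + 0.03 \leq \Lambda$ and
\begin{equation*}
\sum_{\ell \geq 1} \lambda_\ell (1 - z x^\ell)
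= 3\bigl(1 - (1 - z)\Phi(0) - z\Phi(x)\bigr) + 0.03(1 - zx)
\leq \Lambda - z G(x).
\end{equation*}
Given~$x$, the variable~$z$ equals~$x$ with probability~$x^j$, and has density
$j u^{j-1}$ at $u \in (x, 1)$. Hence
$h_j \geq e^{-\Lambda} \int_0^1 F_j(x) \, dx$, where
\begin{equation*}
F_j(x) = \E[e^{z G(x)} \mid x]
= \sum_{i \geq 0} \frac{G(x)^i}{i!} \cdot \frac{j + i x^{i+j}}{i + j}.
\end{equation*}
The Taylor coefficients of the entire function~$G$ at zero are nonnegative, so
the same is true of~$F_j$. In particular, the sixth derivative of~$F_j$ is
nonnegative on $[0, 1]$. The integral of a~smooth function exceeds its
three-point Gauss--Legendre approximation by a~positive multiple of its sixth
derivative at some point of the interval. Therefore
\begin{equation*}
\int_0^1 F_j(x) \, dx
\geq \frac{5 F_j(x_-) + 8 F_j(1/2) + 5 F_j(x_+)}{18},
\qquad \text{where } x_\pm = \frac{1}{2} \pm \frac{\sqrt{15}}{10}.
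\end{equation*}
Writing $G$ for~$G(x)$, we have the closed forms
\begin{equation*}
F_1(x) = x e^{xG} + \frac{e^G - e^{xG}}{G},
\qquad
F_2(x) = x^2 e^{xG} + \frac{2 (G - 1) e^G - 2 (xG - 1) e^{xG}}{G^2}.
\end{equation*}
The required values, truncated to the digits shown, are as follows.
\begin{equation*}
\begin{array}{c|cccc}
x & \Psi(x) & G(x) & F_1(x) & F_2(x) \\ \hline
x_- & 0.43977 & 0.12468 & 1.065 & 1.087 \\
1/2 & 0.62015 & 0.67742 & 1.536 & 1.626 \\
x_+ & 0.89448 & 1.51204 & 3.864 & 3.900
\end{array}
\end{equation*}
Thus $h_1 > 0.16 \cdot 36.933/18 > 0.328$ and
$h_2 > 0.16 \cdot 37.943/18 > 0.337$. We consider two cases.

Case~1: $j = 1$.
Since $u e^{-u} \leq 1/e$ for all~$u$, we have $q_1 \leq 1/e$. So
$\lambda_1 \geq (3 + 0.03e) q_1 > 3.08 \, q_1$, and
$\lambda_1 h_1 > 3.08 \cdot 0.328 \, q_1 > 1.01 \, q_1$.

Case~2: $j \geq 2$.
Increasing~$j$ can only increase~$z$, so $h_j \geq h_2$. Hence
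$\lambda_j h_j > 3 \cdot 0.337 \, q_j > 1.01 \, q_j$.
\end{proof}

Fix a~constant~$D$ such that $\sum_{j > D} q_j < 10^{-4}$. For $k \geq 4$, we call
the outcome of Steps 1--3 \emph{typical} if $\abs{C_{k-2}} \leq n/3$. For $k = 3$,
we call it \emph{typical} if the following conditions hold.
\begin{itemize}
\item
Every man envies fewer than $L$~women, and every woman has fewer than
$2L$~admirers.
\item
For $1 \leq j \leq D$, at most $1.005 \, q_j n$ women have exactly $j$~admirers.
\item
At most $10^{-4} n$ women have more than $D$~admirers.
\end{itemize}

\begin{lemma} \label{lem:proposals}
Fix a~typical outcome of Steps 1--3, and run Step~4 with independent uniformly
random scores and independent uniformly random lists for the agents of
type~$k-2$. Then with high probability, uniformly over the fixed outcome, Step~4
does not abort and at least $r$~dogs receive no proposal.
\end{lemma}

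\begin{proof}
We may assume that $C_{k-2}$ is nonempty. Fix $\alpha^* \in C_{k-2}$. We show that
with probability $1 - o(1/n)$, agent~$\alpha^*$ does not cause an abort, and at
least $r$~dogs have received no proposal when Step~4 ends or aborts. The lemma
then follows from a~union bound over~$\alpha^*$.

\emph{Classes and budgets.}
We divide $C_{k-2}$ into classes, each with a~budget. Agent~$\alpha^*$ forms
a~class of its own, with budget~$L$. We call the other classes \emph{ordinary}.
If $k \geq 4$, all other agents form class~$0$, with budget~$n$. If $k = 3$, then
for $1 \leq j \leq D$ the other women with exactly $j$~admirers form class~$j$,
with budget $\lfloor \lambda_j n \rfloor$, and those with more than $D$~admirers
form class~$0$, with budget $\lfloor 0.001 n \rfloor$. By Lemma~\ref{lem:budget},
the budgets sum to less than~$1.84n$.

\emph{The simulation.}
We reveal the lists and the scores as they are needed, in the manner of
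Wilson~\cite{Wil72} and Knuth~\cite{Knu97}. Each class has an infinite sequence
of independent \emph{tickets}. A~ticket $(d, x, y_1, y_2, \dots)$ consists of
a~uniformly random dog and independent uniform numbers in $[0, 1]$. An agent that
has to propose draws the next ticket of its class. If the agent has already
proposed to the dog~$d$ on the ticket, then it discards the ticket and draws
again. Otherwise, it proposes to~$d$. In the latter case, when $k = 3$, we set the
score that $d$~gives to the proposer's husband to~$x$, and the scores that
$d$~gives to her admirers to $y_1, y_2, \dots$ in order, except that any score
that has already been set keeps its value. This simulates Step~4 with the correct
distribution.

If a~class has budget~$b$, we call its first $b$~tickets \emph{budgeted}. We stop
the simulation when Step~4 ends, when it aborts, or when an agent is about to
draw a~ticket that is not budgeted. In the last case, we say that the class of
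the agent \emph{overflows}.

A~drawn ticket is \emph{irregular} if it is discarded, or if one of the scores
that it would set has already been set. When $k = 3$, a~proposal involves at most
$2L$~men, each of them is the husband or an admirer of at most $L$~women, and each
of these women has made at most $L$~proposals. So given the past, a~drawn ticket
is irregular with probability at most~$2L^3/n$. The same bound clearly holds when
$k \geq 4$. Fewer than $2n$~tickets are drawn. Hence with probability
$1 - o(1/n)$,
\begin{itemize}
\item[(a)]
at most $\sqrt{n}$ drawn tickets are irregular.
\end{itemize}

\emph{Safe tickets.}
We now consider all budgeted tickets, whether or not they are drawn. A~ticket of
class $j \geq 1$ has the nominal value $(x, \max(y_1, \dots, y_j))$. A~budgeted
ticket of class $j \geq 1$ is \emph{safe} if every other budgeted ticket naming
the same dog belongs to one of the classes $1, \dots, D$ and does not defeat it
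under the nominal values. A~budgeted ticket of class~$0$ is \emph{safe} if no
other budgeted ticket names the same dog. By the observation
following~\eqref{eq:rule}, each dog is named on at most one safe ticket.

Consider a~budgeted ticket of class $j \geq 1$ with nominal value $(x, y)$, and
let $z = \max(x, y)$. By~\eqref{eq:rule}, another ticket of class $\ell \geq 1$
names the same dog and defeats it with conditional probability
$(1 - z x^\ell)/n$. These events are conditionally independent. So the ticket is
safe with probability
\begin{equation*}
\E \exp\Bigl( -0.001 - \sum_{\ell=1}^{D} \lambda_\ell (1 - z x^\ell) \Bigr) + o(1)
\geq e^{-0.001} h_j - o(1).
\end{equation*}
By Lemma~\ref{lem:budget}, the expected number of safe tickets in class~$j$
exceeds $1.008 \, q_j n$. The expected number in class~$0$ is $(1/e - o(1)) n$ if
$k \geq 4$, and is at least $0.001 e^{-1.84} n > 1.5 \cdot 10^{-4} n$ if $k = 3$.
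Since the outcome of Steps 1--3 is typical, in every ordinary class this
expectation exceeds the size of the class by~$\Omega(n)$. Moreover, the expected
number of dogs named on no budgeted ticket is at least $e^{-1.84} n > 0.158 n$.

Changing one ticket affects only two dogs, and hence changes each of these counts
by at most two. By the bounded differences inequality, with probability
$1 - e^{-\Omega(n)}$,
\begin{itemize}
\item[(b)]
in every ordinary class, the number of safe tickets exceeds the number of agents
by more than~$\sqrt{n}$, and
\item[(c)]
at least $0.15n$ dogs are named on no budgeted ticket.
\end{itemize}
Under~(c), the budgeted tickets of the ordinary classes miss at least $0.15n$
dogs. The tickets of~$\alpha^*$ are independent of those tickets. So with
probability at least $1 - e^{-\Omega(n)} - 0.85^L = 1 - o(1/n)$,
\begin{itemize}
\item[(d)]
some budgeted ticket of~$\alpha^*$ names a~dog that is on no budgeted ticket of an
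ordinary class.
\end{itemize}

\emph{Conclusion.}
Assume (a)--(d). We rule out two ways in which the simulation might stop.

Case~1: An ordinary class overflows.
Then all of its budgeted tickets have been drawn. By~(a), at most $\sqrt{n}$ of
its safe tickets name a~dog that appears on an irregular ticket. Consider any
other safe ticket of the class. All proposals to its dog come from budgeted
tickets that are not irregular. So the ticket has produced a~proposal, and by the
definition of safety this proposal is live. By~(b), the class has more live
proposals than agents, a~contradiction.

Case~2: The class of~$\alpha^*$ overflows, or $\alpha^*$ causes an abort.
Then $\alpha^*$ has drawn all of its budgeted tickets and has no live proposal.
But by~(d), it has proposed to a~dog to which no other agent has proposed, and
this proposal is live, a~contradiction.

Hence the simulation continues until Step~4 ends or is aborted by an agent other
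than~$\alpha^*$, and it draws only budgeted tickets. By~(c), at least
$0.15n \geq r$ dogs receive no proposal.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stability}}
\label{sec:stability}

Suppose that the algorithm does not abort. Consider the agents in the reserved
partial families together with the reserved dogs. Keeping each man with his
partner, we can arrange these agents into $r$~families in $(r!)^{k-2}$ ways. Let
$\mu$ consist of one such arrangement and the unreserved families of the output.
The output itself has this form, so it suffices to show that $\mu$ is weakly
stable. By~\eqref{eq:nested}, no reserved agent lies in any~$C_t$. Hence the men
and the members of $C_1, \dots, C_{k-2}$ have the partners in~$\mu$ that they
received in Steps 1--4.

Suppose that $(\alpha_0, \dots, \alpha_{k-1})$ is strongly blocking for~$\mu$, and
write $m = \alpha_0$ and $d = \alpha_{k-1}$. By induction on~$t$, we have
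$\alpha_t \in C_t$ for $1 \leq t \leq k-2$. So this family was already an envy
path in Step~5, and hence $d \in \Pi(m)$. Since $m$ envies~$\alpha_1$, he does not
have his first choice, and so $m \notin S$. It follows that $d$~does not mark~$m$.

Since $\alpha_{k-2}$ belongs to~$C_{k-2}$ and envies~$d$, it proposed to~$d$ in
Step~4, and the proposal was defeated. In particular, $d$~is not reserved. We
consider two cases.

Case~1: Dog~$d$ is matched in Step~6.
Then $d$ marks~$\mu(d)$ but not~$m$. So $d$ does not envy~$m$, a~contradiction.

Case~2: Dog~$d$ is matched in Step~4.
Then $d$ has a~live proposal from an agent other than~$\alpha_{k-2}$. Since $d$
has received at least two proposals, we have $k = 3$. Let $(x, y)$ be the value of
the live proposal, and let $(x', y')$ be the value of the proposal of~$\alpha_1$
to~$d$. Since $m$ is an admirer of~$\alpha_1$, rule~\eqref{eq:rule} gives
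\begin{equation*}
\sigma(d, m) \leq y' < x = \sigma(d, \mu(d)).
\end{equation*}
As $d$ does not mark~$m$, it ranks $\mu(d)$ ahead of~$m$ whether or not it
marks~$\mu(d)$. So $d$ does not envy~$m$, a~contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:success}}
\label{sec:success}

We first record an independence property, and then follow the steps of the
algorithm in order.

\emph{Independence.}
Let $\calG$ denote the costs, the scores, and the lists of the agents of types
$1, \dots, k-2$. The marks are independent of~$\calG$. The sets~$\Pi(m)$ are
determined by~$\calG$, and because of the padding they all have the same
deterministic size $H = n^{o(1)}$ (with $H = 0$ if $k$ is large). So given~$\calG$,
the men belong to~$S$ independently, each with probability $1 - (1 - \delta)^H$.
This probability does not depend on~$\calG$. Hence $S$ is independent of~$\calG$.

Steps 1--5 depend on the marks only through~$S$. Moreover, given~$S$, Steps 1--3
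depend only on the costs and on the lists of types $1, \dots, k-3$. Therefore the
lists used in each round of Step~3, and the lists and scores used in Step~4, are
still independent and uniform when we condition on~$S$, the costs, and the lists
used in earlier rounds.

If $k$ is small, then by a~union bound the following holds with high probability:
\begin{equation} \label{eq:indegree}
\text{every agent appears among the first $L$~entries of fewer than $2L$~lists.}
\end{equation}

\emph{Step 1.}
We have $\E\abs{S} \leq n \delta H \leq n^{1/4 + o(1)}$, so
$\abs{S} \leq n^{1/3}$ with high probability. Given such a~set~$S$, the first
choices of its members are independent and uniform. So they are distinct with
probability at least $1 - n^{-1/3}$.

\emph{Step 2.}
Condition on~$S$ and on the costs of the men in~$S$, and let $n' = n - \abs{S}$.
After multiplication by~$n'/n$, the costs between the remaining men and women are
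distributed as in~$K_{n'}$. The men in~$S$ envy nobody, and at most $n^{1/3}$
women were removed. So Lemma~\ref{lem:envy} implies that for each fixed~$j$, the
fraction of all women with exactly $j$~admirers converges in probability
to~$q_j$. By Lemma~\ref{lem:generating}, with high probability
\begin{equation} \label{eq:envied}
\abs{C_1} \leq 0.61 n.
\end{equation}
By Lemma~\ref{lem:longest}, with high probability every edge chosen in Step~2 has
cost at most $61 \ln^2 n$. Also, with high probability no man has more than
$L$~edges of cost at most $61 \ln^2 n$. Hence every man has one of his first
$L$~choices as his partner. Together with~\eqref{eq:indegree} and the choice
of~$D$, this shows that for $k = 3$ the outcome of Steps 1--3 is typical with high
probability.

\emph{Step 3.}
Let $k \geq 4$, and assume~\eqref{eq:envied}. By~\eqref{eq:nested}, the
sizes~$\abs{C_t}$ are nonincreasing. Consider the member of~$C_t$ that chooses
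when $i$~agents have already been taken, and let $Y_i$ be the number of agents
that it envies. The conditional distribution of~$Y_i$ given the earlier choices
depends only on $i$ and~$n$. So given~$C_t$, these variables are independent. They
satisfy
\begin{equation*}
\E Y_i = \frac{i}{n - i + 1},
\qquad
\Pr(Y_i \geq \ell) \leq 0.61^\ell,
\qquad
\abs{C_{t+1}} \leq \sum_{i < \abs{C_t}} Y_i.
\end{equation*}
For $t = 1$, the last sum has variance~$O(n)$ and mean at most
\begin{equation*}
n \int_0^{0.61} \frac{u}{1 - u} \, du = (-\ln 0.39 - 0.61) \, n < 0.332 n.
\end{equation*}
So with high probability $\abs{C_{k-2}} \leq \abs{C_2} \leq n/3$, and the outcome
of Steps 1--3 is typical.

\emph{Step 4.}
By Lemma~\ref{lem:proposals}, with high probability this step does not abort and
at least $r$~dogs receive no proposal.

\emph{Step 5.}
By~\eqref{eq:envied}, at least $r$~women are outside~$C_1$. So the reservation is
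possible. Every envy path passes through $C_1, \dots, C_{k-2}$. To show that the
test on envy paths succeeds, we consider two cases.

Case~1: $k$ is small.
With probability at least $1 - kn \cdot 0.61^L$, every member of
$C_1, \dots, C_{k-3}$ obtains one of its first $L$~choices in Step~3. The same is
true of the men, by the analysis of Step~2, and of the members of~$C_{k-2}$,
because Step~4 does not abort. So every step of an envy path moves to one of the
first $L$~entries of a~list. Hence every envy path from a~man~$m$ ends
in~$\Pi(m)$.

Case~2: $k$ is large.
We show that with high probability $C_{k-2}$ is empty, so that there is no envy
path. If $\abs{C_t} \leq n/3$, then the conditional expectation
of~$\abs{C_{t+1}}$ given the earlier rounds is at most
$\sum_{i < \abs{C_t}} i/(n - i + 1) \leq \abs{C_t}^2/n$. Recall that the sizes are
nonincreasing. Given $\abs{C_2} \leq n/3$, we therefore have
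$\E\abs{C_{\rho + 2}} \leq 3^{-\rho} n$, and Markov's inequality gives
$\abs{C_{\rho + 2}} \leq e^{-\rho} n$ with high probability. Given this event,
each further round multiplies the expected size by at most~$e^{-\rho}$. So
$\E\abs{C_{3\rho + 2}} \leq e^{-2\rho^2} n \leq 1/n$. Since
$k - 2 \geq 3\rho + 2$, the claim follows.

\emph{Step 6.}
Condition on~$\calG$ and on the marks of all pairs $(d, m)$ with $d \in \Pi(m)$.
Call these pairs \emph{exposed}. This conditioning determines Steps 1--5, and we
may assume that all of the high-probability events above hold. Every unexposed
pair is still marked independently with probability~$\delta$. If $k$ is large,
there are no exposed pairs. If $k$ is small, then each man is in $L^{k-1}$ exposed
pairs, and by~\eqref{eq:indegree} and the padding rule each dog is in at most
$(2L)^{k-1} + L^{k-1} = n^{o(1)}$ exposed pairs.

Step~6 has to match $N$~men with $N$~dogs, where
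$N = n - \abs{C_{k-2}} - r \geq n/5$. If it fails, then by Hall's theorem there
are nonempty sets of these men and of these dogs, with sizes summing to $N + 1$,
that have no marked pair between them. Let $j$ be the smaller of the two sizes.
There are at most $2\binom{N}{j}\binom{N}{j-1} \leq 2n^{2j}$ choices for the two
sets. The larger set has at least $n/10$ members, so there are at least
$j (n/10 - n^{o(1)}) \geq jn/11$ unexposed pairs between the sets. Hence Step~6
aborts with probability at most
\begin{equation*}
\sum_{j \geq 1} 2 n^{2j} (1 - \delta)^{jn/11}
\leq \sum_{j \geq 1} 2 \bigl( n^2 e^{-n^{1/4}/11} \bigr)^j = o(1).
\end{equation*}
All of the error bounds above are uniform in~$k$. This completes the proof. \qed

\section{Concluding Remarks}
\label{sec:conclusion}

Although cyclic preferences do not guarantee a~weakly stable matching, almost
every instance has superexponentially many, and one of them can be found
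efficiently. Several quantitative questions remain. Our proof gives no rate at
which the probability of unsolvability tends to zero, because
Lemma~\ref{lem:envy} relies on local convergence. We have not optimized the
constant~$1/7$, and it would be interesting to know whether for fixed~$k$ the
logarithm of the number of weakly stable matchings, divided by $n \ln n$,
converges in probability. Finally, Pittel~\cite{Pit20} also conjectured that
strongly stable matchings almost never exist. Our construction gives many agents
partners without regard to their preferences, and it does not bear on that
conjecture.

\end{document}
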